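\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\capa}{\mathsf{cap}}

\title{A Short Proof of the Parameterized Approximation\\ for Capacitated $d$-Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Weighted Capacitated $d$-Hitting Set} we must assign each of $m$ sets of size at most $d$ to one of its elements, where an element has a price and accepts a limited number of sets. Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue [SODA 2025] gave an algorithm, fixed parameter tractable in $k$, $d$ and $1/\epsilon$, that finds a solution of size at most $4k/3$ and weight at most $2+\epsilon$ times that of the best solution of size at most $k$. We give a short, self-contained proof of their theorem. The algorithm branches on a list of candidate elements and tries all small subsets of the list. Its analysis rests on a counting lemma, an exchange argument and one random choice. The proof also removes $\epsilon$: the weight ratio is $2$, and the running time on a universe of $n$ elements is $2^{k^{\cO(d)}}(n+m)^{\cO(1)}$.
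\end{abstract}

\section{Introduction}

A hitting set for a family $\cA$ of subsets of a universe $U$ is a set of elements that meets every member of $\cA$. Finding a smallest one when all members have at most $d$ elements is the \textsc{$d$-Hitting Set} problem, and the case $d=2$ is \textsc{Vertex Cover}. This paper concerns the version in which an element can take care of only a limited number of sets.

An instance of \textsc{Weighted Capacitated $d$-Hitting Set} consists of a universe $U$ of $n$ elements, a family $\cA$ of $m$ subsets of size at most $d$, and functions $\capa,M,w\colon U\to\mathbb{N}$ giving each element a \emph{capacity}, a \emph{multiplicity} and a \emph{weight}. Repeated sets are allowed and count as different members of $\cA$. A \emph{solution} assigns every $A\in\cA$ to an element $\phi(A)\in A$. It buys the least number $c_v$ of copies of $v$ for which $|\phi^{-1}(v)|\le c_v\cdot\capa(v)$, and it must satisfy $c_v\le M(v)$. Its \emph{size} is $\sum_v c_v$ and its \emph{weight} is $\sum_v c_vw(v)$. Capacities are called \emph{soft} when multiplicities are unlimited, and \emph{hard} in the general case treated here.

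Soft capacities were introduced by Guha et al.~\cite{GHKO}. For hard capacities, Chuzhoy and Naor~\cite{CN} found a $3$-approximation for the size on simple graphs, and showed that minimizing the weight is as hard to approximate as \textsc{Set Cover}. The work on polynomial time algorithms for the size culminated in the $d$-approximations of Kao~\cite{Kao} and Wong~\cite{Wong}.

With the solution size $k$ as the parameter, the problem on simple graphs with $M\equiv1$ is fixed parameter tractable (FPT)~\cite{GNW}. It can be solved in time $k^{\cO(k)}n^{\cO(1)}$~\cite{DLSV,RR}, and Lampis and Vasilakis~\cite{LV} recently showed that this is optimal under the Exponential Time Hypothesis (ETH). For $d\ge3$ the problem is W[1]-hard, as observed by Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue~\cite{LSSSX}. Their main theorem is an algorithm with running time $(k/\epsilon)^k\,2^{k^{\cO(kd)}}(n+m)^{\cO(1)}$ that achieves ratio $4/3$ for the size and $2+\epsilon$ for the weight with a single solution. We prove it in the following slightly stronger form.

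\begin{theorem}\label{thm:main}
Given an instance of \textsc{Weighted Capacitated $d$-Hitting Set} and an integer $k$, a deterministic algorithm with running time $2^{k^{\cO(d)}}(n+m)^{\cO(1)}$ either correctly reports that no solution has size at most $k$, or returns a solution of size at most $4k/3$ whose weight is at most twice the weight of every solution of size at most $k$.
\end{theorem}

Under the ETH, no FPT algorithm achieves a constant weight ratio below $2$, or size ratios arbitrarily close to $1$~\cite{LSSSX}. We neither use nor reprove these lower bounds. The only outside result in our proof is that maximum flow can be computed in polynomial time.

\medskip\noindent
\textbf{Comparison with the original proof.}
Three ideas come from~\cite{LSSSX}. The first is to classify the sets by their intersection with a partial solution, and to merge the classes into groups by a plurality rule. The second is to branch on a list of best candidates, and to replace the rest of the optimum if it avoids the list. The third is to obtain $4/3$ from the two largest contributors to each group. Lemma~\ref{lem:matrix} recasts their dominating set lemma and the way they apply it.

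The simplification lies in the definition of the candidates and in the proof that they suffice.
\begin{itemize}
\item The original algorithm uses color coding. It carries through its recursion an estimate of how much each solution element covers in each class, together with the two largest contributors to each group. Our candidate list depends on the partial solution alone, and the recursion carries nothing else.
\item The original proof builds a conflict graph, shows that it is sparse, and finds an independent set that meets every color class. It separately shows that the partial solution covers almost all of every class. We pick replacements independently at random, and one union bound does all of this work.
\item The original coverage analysis has two cases, according to which of the two largest contributors is duplicated. We use one threshold per group and need no cases.
\item The original algorithm sets the scale for rounding weights with a logarithmic approximation algorithm. We charge the rounding error to the partial solution, which also removes $\epsilon$.
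\end{itemize}

\noindent
\textbf{Related Work.}
Keeping only elements of high degree is the basis of the FPT approximation schemes for maximum coverage by Skowron and Faliszewski~\cite{SF} and by Manurangsi~\cite{Man}. We borrow random replacement from Manurangsi's analysis. Inamdar et al.~\cite{IJLSSU} use bucketing to handle several coverage requirements at once. Guessing the heaviest element of a solution in order to round weights is a standard device.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} removes the multiplicities and proves the counting lemma. Section~\ref{sec:overview} explains the argument informally, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $w(S)=\sum_{v\in S}w(v)$ and count arithmetic operations on input numbers at unit cost. We assume $k,m\ge2$, since otherwise brute force takes polynomial time.

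\medskip\noindent
\textbf{Removing multiplicities.}
As in~\cite{LSSSX}, replace each element $v$ by $\min\{M(v),k\}$ copies with the same capacity and weight, and let each set contain all copies of its elements. From now on $U$ and $\cA$ refer to this new instance. Call $S\subseteq U$ \emph{feasible} if every $A\in\cA$ can be assigned to an element of $A\cap S$ so that each $v\in S$ receives at most $\capa(v)$ sets. One maximum flow computation tests this and finds the assignment. A solution of size at most $k$ gives a feasible set of the same size and weight, and a feasible set gives a solution of no larger size or weight. So it suffices to work with feasible sets.

Every set now has at most $dk$ elements. Moreover, if $|S|\le k$, then $A\cap S$ takes at most
\[
q:=(k+1)^d
\]
values as $A$ ranges over $\cA$. Indeed, $S$ contains copies of at most $k$ original elements, and $A\cap S$ is determined by the at most $d$ of them that belonged to $A$.

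\medskip\noindent
\textbf{Rounding.}
A number is \emph{round} if it equals $a2^b$ for integers $0\le a\le4k$ and $b\ge0$. There are $\cO(k\log m)$ round numbers up to $m$. For an integer $x\ge0$, the largest round number $\bar x\le x$ satisfies
\begin{equation}\label{eq:round}
x-\bar x\le x/(2k).
\end{equation}
This is clear if $x\le4k$. Otherwise choose $b$ with $2k\le x/2^b<4k$ and round $x$ down to a multiple of $2^b$.

\medskip
The ratio $4/3$ comes from the following lemma.

\begin{lemma}\label{lem:matrix}
Every real matrix $(x_{vs})$ with $r\ge1$ rows and $p\ge2$ columns has a nonempty set $D$ of at most $(r+p)/3$ rows with the following property. Put $z_s=\max_{v\in D}x_{vs}$, and call an entry $x_{vs}$ \emph{large} if $x_{vs}>z_s$. Then each row and each column contains at most one large entry.
\end{lemma}

\begin{proof}
If $r=1$, take the only row. Otherwise form a directed multigraph on the rows with one arc per column. The arc leads from the row of the largest entry of that column to the row of the second largest, with ties broken arbitrarily. There are $r+p$ vertices and arcs in total.

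First put into $D$ all vertices with at least two outgoing arcs, and delete them with their incident arcs. Then repeat the following while an arc remains. If some vertex meets two remaining arcs, put it into $D$ and delete it with its arcs. If none does, take any arc, put one of its ends into $D$, and delete the arc and both ends. Each vertex of $D$ accounts for at least three deleted vertices and arcs, so $|D|\le(r+p)/3$.

Every arc has an end in $D$. Hence $z_s$ is at least the second largest entry of column $s$, and a large entry of this column can occur only at the tail of its arc. A row with two large entries would thus have two outgoing arcs and belong to $D$. But rows of $D$ have no large entries.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Suppose that we know a part $S$ of an optimal solution $S^\star$, and that $S$ meets every set. Sets with the same intersection with $S$ form a class, and are interchangeable as far as $S$ is concerned. We give each class to the element of $S$ that takes the most sets from it. This splits $\cA$ into $|S|$ groups. The unknown part $S^\star\setminus S$ can then be replaced by any elements that together take as many sets from every group, provided that they touch only a small part of every class.

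An unknown element $v$ is thus described by a vector with one load per group. There are too many such vectors to enumerate. We can, however, enumerate their roundings, and by sorting we can even leave one coordinate unrounded. For each rounded vector we keep many elements that can carry it, or all of them if there are few. If $v$ is kept, branching finds it. If not, then $v$ has many substitutes. Since the sets are small, a random substitute is unlikely to lie in any given set.

Rounding and overlaps between substitutes lose a little in each group. To compensate, we give two substitutes to each element of a set $D$. In group $s$ this gains roughly $z_s$, the largest load of an element of $D$, which pays for rounding all loads of size at most $z_s$. Lemma~\ref{lem:matrix} finds $D$ with $|D|\le k/3$ such that the larger loads are harmless. Each element has at most one of them, so it can be left unrounded. Each group has at most one, so every overlap in group $s$ involves a load of size at most $z_s$.

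\section{A \texorpdfstring{$\frac43$}{4/3}-approximation Algorithm}\label{sec:alg}

The algorithm is built on the following lemma.

\begin{lemma}\label{lem:main}
For some $N=2^{k^{\cO(d)}}(\log m)^k$ and every $S\subseteq U$ with $|S|\le k$, one can compute in time $N(n+m)^{\cO(1)}$ a set $C(S)\subseteq U\setminus S$ of size at most $N$ with the following property. Let $S^\star\supsetneq S$ be a feasible set of size at most $k$ that is disjoint from $C(S)$. If $|S|\ge2$ and $S$ contains a heaviest element of $S^\star$, then there is $R\subseteq C(S)$ such that $S\cup R$ is feasible,
\[
|S\cup R|\le\tfrac43|S^\star|\qquad\text{and}\qquad w(S\cup R)\le2w(S^\star).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Call the following procedure on every $S\subseteq U$ with $|S|\le2$.
\begin{enumerate}
\item For each $R\subseteq C(S)$ with $|S\cup R|\le4k/3$, record $S\cup R$ if it is feasible.
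\item If $|S|<k$, call the procedure on $S\cup\{u\}$ for each $u\in C(S)$.
\end{enumerate}
Return a lightest recorded set. If there is none, report that no solution has size at most $k$.

Let $S^\star$ be any feasible set of size at most $k$. We show that a set of weight at most $2w(S^\star)$ is recorded. If the procedure is called on $S^\star$, then $S^\star$ itself is recorded. Otherwise $|S^\star|\ge3$. Among the subsets of $S^\star$ that contain its two heaviest elements and on which the procedure is called, let $S$ be a largest one. Then $|S|<k$, so $C(S)$ is disjoint from $S^\star$ by maximality. By Lemma~\ref{lem:main}, Step~1 records a set as required.

There are $(nk)^{\cO(1)}N^{\cO(k)}$ calls, and each tests $N^{\cO(k)}$ sets. The total time is therefore $2^{k^{\cO(d)}}(\log m)^{\cO(k^2)}(n+m)^{\cO(1)}$. The exponential series gives $(\ln m)^j\le j!\,m$ for every $j$, and the claimed bound follows.
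\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainlemma}

If some $A\in\cA$ is disjoint from $S$, put $C(S)=A$. Every feasible set meets $A$, so there is nothing more to prove. Assume from now on that $S$ meets every set.

\begin{definition}
The \emph{classes} are the nonempty families $\cA_E=\{A\in\cA: A\cap S=E\}$. There are at most $q$ of them. An \emph{owner map} $\pi$ chooses an element $\pi(E)\in E$ for each class $\cA_E$. It partitions $\cA$ into the \emph{groups} $\cG_s=\bigcup_{E:\,\pi(E)=s}\cA_E$, for $s\in S$.
\end{definition}

\begin{definition}
A \emph{request} consists of an owner map, a \emph{budget} $\beta\in\{j\,w(S)/(2k): j=0,\dots,2k\}$, and a vector $y\in\{0,\dots,m\}^S$ in which all but at most one coordinate are round. An element $u\in U\setminus S$ \emph{serves} the request if $w(u)\le\beta$, $\capa(u)\ge\sum_{s}y_s$, and $u$ lies in at least $y_s$ sets of $\cG_s$ for every $s\in S$.
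\end{definition}

\noindent
\textbf{The candidate set.}
Let $L=9dk^4q$. Do the following for every owner map, every budget, every $s_0\in S$, and every choice of round values $y_s\le m$ for $s\ne s_0$. Let $y_{s_0}$ decrease from $m$ to $0$, so that the set of elements serving the request only grows. Put into $C(S)$ the first $L$ elements that enter this set, breaking ties arbitrarily, or all of them if there are fewer. Then
\begin{equation}\label{eq:list}
\text{for every request, $C(S)$ contains all elements that serve it, or at least $L$ of them.}
\end{equation}
There are at most $k^q\cdot(2k+1)\cdot k\cdot\cO(k\log m)^k$ choices. Each takes polynomial time and adds at most $L$ elements, which gives the bounds on size and time.

\medskip\noindent
\textbf{What the replacements must achieve.}
Let $S^\star$ be as in the lemma, fix an assignment $\phi^\star$ showing that it is feasible, and put $V=S^\star\setminus S$. For each class $\cA_E$, let $\pi(E)$ be an element of $E$ to which $\phi^\star$ assigns the most sets of $\cA_E$. We use this owner map from now on. For $v\in V$ and $s\in S$, let $x_{vs}$ be the number of sets of $\cG_s$ that $\phi^\star$ assigns to $v$, and put $b_s=\sum_{v\in V}x_{vs}$. The next lemma is proved in Section~\ref{sec:exchange}.

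\begin{lemma}\label{lem:exchange}
Let $R\subseteq U\setminus S$, and suppose that the sets of a family $\cB\subseteq\cA$ can be assigned to elements of $R$ that they contain, within the capacities. If $|\cB\cap\cG_s|\ge b_s$ for every $s\in S$ and $|\cB\cap\cA_E|\le|\cA_E|/k$ for every class, then $S\cup R$ is feasible.
\end{lemma}

\noindent
\textbf{The requests.}
Apply Lemma~\ref{lem:matrix} to $(x_{vs})$. It gives a set $D\subseteq V$ with $|D|\le|S^\star|/3$, and thresholds $z_s$. Let $v_1,\dots,v_t$ list every element of $V$ once and every element of $D$ a second time, so that $t\le2k$. For each $i$ define
\[
y_{is}=\begin{cases}x_{v_is}&\text{if $x_{v_is}>z_s$,}\\ \bar x_{v_is}&\text{otherwise.}\end{cases}
\]
Let $\beta_i$ be the smallest budget that is at least $w(v_i)$; it exists because $w(v_i)\le w(S)$. Since each row has at most one large entry, $\pi$, $\beta_i$ and $(y_{is})_{s\in S}$ form a request. The element $v_i$ serves it and is not in $C(S)$. By~\eqref{eq:list}, some set $C_i\subseteq C(S)$ consists of $L$ elements that serve it.

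For every $s\in S$ we have
\begin{gather}
y_{is}>z_s\ \text{ for at most one index $i$,}\label{eq:one}\\
\textstyle\sum_{i=1}^t y_{is}\ge b_s+z_s/2.\label{eq:surplus}
\end{gather}
For~\eqref{eq:one}, column $s$ has at most one large entry, and its row is outside $D$ and so is listed once. For~\eqref{eq:surplus}, keep one term for each element of $V$, and a second term for one element $v\in D$ with $x_{vs}=z_s$. Before rounding, these $|V|+1\le k$ terms sum to $b_s+z_s$. Only entries of size at most $z_s$ are rounded, so by~\eqref{eq:round} each term loses at most $z_s/(2k)$.

\medskip\noindent
\textbf{The random choice.}
Choose $u_i\in C_i$ uniformly and independently for $i=1,\dots,t$, and put $R=\{u_1,\dots,u_t\}$. Fix an order on $\cA$, and let $\cY_{is}$ consist of the first $y_{is}$ sets of $\cG_s$ that contain $u_i$. A fixed set of $\cA$ contains $u_i$ with probability at most
\[
\rho:=\frac{dk}{L}=\frac1{9k^3q}.
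\]
There are at most $2k^2$ pairs $i<j$. We bound the probabilities of three bad events.
\begin{enumerate}
\item \emph{Two of the $u_i$ coincide.} This has probability at most $2k^2/L\le2/9$.

\item \emph{For some class, more than $|\cA_E|/k$ sets of $\cA_E$ meet $R$.} The expected number of sets of $\cA_E$ that meet $R$ is at most $2k\rho|\cA_E|$. By Markov's inequality and a union bound over the classes, the probability is at most $2k^2\rho q\le2/9$.

\item \emph{For some $s\in S$, the overlap $\Omega_s=\sum_{i<j}|\cY_{is}\cap\cY_{js}|$ exceeds $z_s/2$.} By~\eqref{eq:one}, one index of each pair, say $j$, has $|\cY_{js}|\le z_s$. Conditioned on $u_j$, each set of $\cY_{js}$ contains $u_i$ with probability at most $\rho$. Hence $\mathbb{E}[\Omega_s]\le2k^2\rho z_s$. If $z_s=0$ then $\Omega_s=0$, and otherwise Markov's inequality gives $\Pr[\Omega_s>z_s/2]\le4k^2\rho$. Over all $s$, the probability is at most $4k^3\rho\le4/9$.
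\end{enumerate}
The three bounds sum to less than $1$, so we can fix a choice for which no bad event occurs.

Let $\cB=\bigcup_{i,s}\cY_{is}$, and assign each set of $\cB$ to some $u_i$ for which it lies in $\bigcup_s\cY_{is}$. The $u_i$ are distinct, so $u_i$ receives at most $\sum_sy_{is}\le\capa(u_i)$ sets. Every set of $\cB$ meets $R$, so $|\cB\cap\cA_E|\le|\cA_E|/k$ for every class. By~\eqref{eq:surplus},
\[
|\cB\cap\cG_s|\ \ge\ \sum_{i=1}^ty_{is}-\Omega_s\ \ge\ b_s\qquad\text{for every $s\in S$.}
\]
Lemma~\ref{lem:exchange} now shows that $S\cup R$ is feasible. Its size is $|S^\star|+|D|\le\frac43|S^\star|$. Finally, each element of $V$ is listed at most twice and $t\le2k$, so
\[
w(S\cup R)\ \le\ w(S)+\sum_{i=1}^t\Bigl(w(v_i)+\frac{w(S)}{2k}\Bigr)\ \le\ 2w(S)+2w(V)\ =\ 2w(S^\star).
\]
This proves Lemma~\ref{lem:main}.\qed

\subsection{Proof of Lemma~\ref{lem:exchange}}\label{sec:exchange}

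Assign $\cB$ to $R$ as given, and consider a class $\cA_E$. By the choice of $\pi(E)$ and since $|E|\le k$, the elements of $E\setminus\{\pi(E)\}$ together receive at most $(1-1/k)|\cA_E|$ sets of $\cA_E$ under $\phi^\star$. At least this many sets of $\cA_E$ lie outside $\cB$, and all of them contain $E$. So we can give each element of $E\setminus\{\pi(E)\}$ exactly as many sets of $\cA_E\setminus\cB$ as it received from $\cA_E$ under $\phi^\star$. Give the remaining sets of $\cA_E\setminus\cB$ to $\pi(E)$.

After doing this for every class, all sets are assigned. Fix $s\in S$. Outside $\cG_s$, it receives as many sets as under $\phi^\star$. Inside $\cG_s$, the other elements of $S$ receive as many sets as under $\phi^\star$, and $R$ receives at least the number $b_s$ that $V$ received. Hence $s$ receives no more sets than under $\phi^\star$, and its capacity is respected.\qed

\section{Conclusion}\label{sec:conclusion}

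We have shown that a plain search tree gives ratio $4/3$ for the size and $2$ for the weight in \textsc{Weighted Capacitated $d$-Hitting Set}. The weight ratio meets the lower bound of~\cite{LSSSX}. Our proof does not settle the question, asked there, of the best size ratio achievable in FPT time. The constant $4/3$ enters it only through the bound on $|D|$ in Lemma~\ref{lem:matrix}.

\begin{thebibliography}{99}

\bibitem{CN}
J.~Chuzhoy and J.~Naor.
Covering problems with hard capacities.
\emph{SIAM J. Comput.} 36(2), 2006.

\bibitem{DLSV}
M.~Dom, D.~Lokshtanov, S.~Saurabh and Y.~Villanger.
Capacitated domination and covering: a parameterized perspective.
In \emph{IWPEC}, 2008.

\bibitem{GHKO}
S.~Guha, R.~Hassin, S.~Khuller and E.~Or.
Capacitated vertex covering.
\emph{J. Algorithms} 48(1), 2003.

\bibitem{GNW}
J.~Guo, R.~Niedermeier and S.~Wernicke.
Parameterized complexity of Vertex Cover variants.
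\emph{Theory Comput. Syst.} 41(3), 2007.

\bibitem{IJLSSU}
T.~Inamdar, P.~Jain, D.~Lokshtanov, A.~Sahu, S.~Saurabh and A.~Upasana.
Satisfiability to coverage in presence of fairness, matroid, and global constraints.
In \emph{ICALP}, 2024. arXiv:2403.07328.

\bibitem{Kao}
M.-J.~Kao.
Iterative partial rounding for vertex cover with hard capacities.
In \emph{SODA}, 2017. arXiv:1606.08667.

\bibitem{LV}
M.~Lampis and M.~Vasilakis.
Parameterized capacitated vertex cover revisited.
arXiv:2604.18746, 2026.

\bibitem{LSSSX}
D.~Lokshtanov, A.~Sahu, S.~Saurabh, V.~Surianarayanan and J.~Xue.
Parameterized approximation for capacitated $d$-hitting set with hard capacities.
In \emph{SODA}, pages 1565--1592, 2025. arXiv:2410.20900.

\bibitem{Man}
P.~Manurangsi.
A note on Max $k$-Vertex Cover: faster FPT-AS, smaller approximate kernel and improved approximation.
In \emph{SOSA}, 2019. arXiv:1810.03792.

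\bibitem{RR}
S.~B.~van Rooij and J.~M.~M.~van Rooij.
Algorithms and complexity results for the capacitated vertex cover problem.
In \emph{SOFSEM}, 2019.

\bibitem{SF}
P.~Skowron and P.~Faliszewski.
Approximating the MaxCover problem with bounded frequencies in FPT time.
arXiv:1309.4405, 2013.

\bibitem{Wong}
S.~C.-w.~Wong.
Tight algorithms for vertex cover with hard capacities on multigraphs and hypergraphs.
In \emph{SODA}, 2017. arXiv:1606.07861.

\end{thebibliography}
\end{document}
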